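\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\nrm}{\trianglelefteq}
\newcommand{\aru}{\ar@<0.5ex>}

\begin{document}
\title[Action representability of internal groupoids]{A criterion for the action representability of the category of internal groupoids}
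\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gran and Gray proved that the category $\Grpd(\C)$ of internal groupoids in an action representable semi-abelian category $\C$ is action representable, provided that $\C$ is algebraically coherent and has normalizers. We replace this by a necessary and sufficient condition: $\Grpd(\C)$ is action representable if and only if $\C$ is action representable and, whenever $N\nrm X\nrm A$, there is a largest subobject of $A$ containing $X$ in which $N$ is normal. In an action representable category this condition follows from either of their two hypotheses alone, and also from local presentability. In particular, a semi-abelian variety is action representable if and only if its category of internal groupoids is. The condition cannot be omitted in general: we construct an action representable semi-abelian category whose category of internal groupoids is not action representable.
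\end{abstract}
\maketitle

\section{Preliminaries}\label{prelims}

Throughout, $\C$ is a semi-abelian category \cite{JMT}, that is, a pointed, exact, protomodular category with binary coproducts. We write $N\nrm A$ when $N$ is a normal subobject of $A$. A \emph{split extension} of $B$ with kernel $X$ is a diagram
\begin{equation}\label{spl}
\xymatrix{X \ar[r]^{\kappa} & A \aru[r]^{\alpha} & B \aru[l]^{\beta}}
\end{equation}
with $\kappa=\ker(\alpha)$ and $\alpha\beta=1_B$. Let $\Pt(B)$ be the category of split epimorphisms onto $B$ with a chosen section, and $K_B\colon\Pt(B)\to\C$ the kernel functor. We use the following standard facts freely (see \cite{BB} for the first three).
\begin{itemize}
\item Each regular epimorphism is the cokernel of its kernel, and sends normal subobjects to normal subobjects. Each reflexive relation is a kernel pair.
\item In \eqref{spl} one has $A=X\vee B$.
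\item The category $\Pt(B)$ is exact. The functor $K_B$ preserves limits and regular epimorphisms and reflects isomorphisms. Hence it is faithful, and reflects monomorphisms and regular epimorphisms.
\item Each internal category in $\C$ is a groupoid. The category $\Grpd(\C)$ of internal groupoids is semi-abelian, and is a full subcategory of the category of reflexive graphs closed under finite limits, subobjects and regular quotients \cite{CPP,Gran,BG}.
\end{itemize}

By an \emph{action} of $B$ on $X$ we mean a split extension \eqref{spl}, taken up to isomorphisms which are the identity on $X$ and $B$. An action $\xi$ of $B$ can be pulled back along $w\colon B'\to B$; we call the result the \emph{restriction} of $\xi$ and denote it by $\xi w$. This defines a functor $\Act(-,X)$, and $\C$ is \emph{action representable} \cite{BJK} when, for each $X$, this functor has a representing object $[X]$. Equivalently, there is a terminal, or \emph{generic}, split extension with kernel $X$. If $X\nrm A$, then the kernel pair of $A\to A/X$, with its second projection and its diagonal, gives the \emph{conjugation action} of $A$ on $X$.

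Given actions $\xi$ and $\zeta$ of $B$ on $X$ and $Y$, a morphism $f\colon(X,\xi)\to(Y,\zeta)$ is \emph{equivariant} if it is the image under $K_B$ of a morphism between the corresponding objects of $\Pt(B)$. Restriction preserves equivariance. A morphism between split extensions representing $\xi\in\Act(B,X)$ and $\zeta\in\Act(B',Y)$ is determined by its components $f\colon X\to Y$ and $w\colon B\to B'$, and a pair $(f,w)$ arises in this way exactly when $f\colon(X,\xi)\to(Y,\zeta w)$ is equivariant.

\begin{lemma}\label{equiv}
The following hold for actions of a fixed object $B$.
\begin{enumerate}[(a)]
\item The inverse of an equivariant isomorphism is equivariant. The limit of a finite diagram of equivariant morphisms has a unique action making the projections equivariant, and a morphism into the limit is equivariant as soon as its components are. If $\C$ is complete, the same holds for small diagrams.
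\item If $m$ is an equivariant monomorphism and $mf$ is equivariant, then $f$ is equivariant. If $q$ is an equivariant regular epimorphism and $fq$ is equivariant, then $f$ is equivariant.
\item Let $q\colon X\to Q$ be a regular epimorphism with kernel pair $R$. If $X$ and $R$ carry actions making both projections $R\to X$ equivariant, then $Q$ carries an action making $q$ equivariant.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $K_B$ reflects isomorphisms and preserves limits. In (b), the pullback of $m$ along $mf$ is an equivariant isomorphism, which gives the first claim. For the second, the lifting of $q$ to $\Pt(B)$ is a regular epimorphism, and the lifting of $fq$ coequalizes its kernel pair because $K_B$ is faithful. In (c), the reflexivity, symmetry and transitivity morphisms of $R$ are equivariant by (a) and (b). So $R$ lifts to an equivalence relation in $\Pt(B)$, whose quotient is preserved by $K_B$.
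\end{proof}

By (a) and (b), a subobject of $(X,\xi)$ has at most one action making its inclusion equivariant. If there is one, the subobject is \emph{invariant}. Similarly, for a regular epimorphism $q\colon X\to Q$ there is at most one action on $Q$ making $q$ equivariant. If there is one, we say that $\xi$ \emph{descends} along $q$, and denote this action by $q_!\xi$. By uniqueness, the actions induced on limits, subobjects and quotients are compatible with restriction.

For a morphism $f\colon X\to Y$, let $\Act(B,f)$ consist of the pairs of actions of $B$ on $X$ and $Y$ for which $f$ is equivariant. An object representing $\Act(-,f)$ will be called a \emph{classifier} of $f$ and denoted by $[f]$. These objects are studied in \cite{Gray14,Gray26}. Note that $[1_X]=[X]$, and that for a regular epimorphism $q$ with domain $X$ we may regard $\Act(-,q)$ as the subfunctor of $\Act(-,X)$ consisting of the actions which descend along $q$.

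The \emph{normalizer} of a subobject $N$ of $A$ is the largest subobject of $A$ containing $N$ as a normal subobject \cite{Gray14}. The category $\C$ is \emph{algebraically coherent} \cite{CGV} if each $K_B$ preserves binary joins of subobjects, or equivalently, if the join of two invariant subobjects is always invariant. The main theorem of Gran and Gray \cite{GG} states that $\C$ is action representable, is algebraically coherent and has normalizers if and only if $\Grpd(\C)$ has these three properties. Our main results are Theorem \ref{thm:main}, which says exactly when $\Grpd(\C)$ is action representable, Theorem \ref{thm:three}, which gives three settings where the action representability of $\C$ is enough, and Theorem \ref{thm:counter}, which shows that it is not always enough.

\section{Relative normalizers and groupoids}

Suppose that $N\nrm X\nrm A$. The \emph{relative normalizer} of this chain is the largest subobject $W$ of $A$ such that $X\leq W$ and $N\nrm W$. We say that $\C$ \emph{has relative normalizers} if it exists for each such chain. When the normalizer of $N$ in $A$ exists it contains $X$, and so it is the relative normalizer. We first relate this notion to classifiers, and then use classifiers to construct generic split extensions of groupoids.

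\begin{lemma}\label{descend}
Let $N\nrm X$. The action given by a split extension \eqref{spl} descends along $q\colon X\to X/N$ if and only if $N\nrm A$.
\end{lemma}
\begin{proof}
If $v\colon A\to A'$ is a morphism in $\Pt(B)$ lifting $q$, then the kernel of $v$ is contained in $X$, and so equals $N$. Conversely, if $N\nrm A$, then $X/N\to A/N\rightleftarrows B$ is a split extension and $A\to A/N$ lifts $q$.
\end{proof}

\begin{lemma}\label{relnorm}
An action representable semi-abelian category has relative normalizers if and only if each of its regular epimorphisms has a classifier.
\end{lemma}
\begin{proof}
Suppose that relative normalizers exist, and let $q\colon X\to Q$ be a regular epimorphism with kernel $N$. Let
\[
\xymatrix{X \ar[r] & H \aru[r]^-{p} & [X] \aru[l]^-{i}}
\]
be the generic split extension, let $W$ be the relative normalizer of $N\nrm X\nrm H$, and put $S=i^{-1}(W)$. Since $p^{-1}(S)=X\vee i(S)\leq W$, we have $N\nrm p^{-1}(S)$. By Lemma \ref{descend} the action of $S$ on $X$ descends along $q$, and hence so do all its restrictions. Conversely, suppose that the action classified by $w\colon B\to[X]$ descends, and let $I$ be the image of $w$. Then $N$ is normal in $B\times_{[X]}H$, and therefore in its regular image $p^{-1}(I)$. Thus $p^{-1}(I)\leq W$ and $I\leq S$. This shows that $S=[q]$.

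Now suppose that regular epimorphisms have classifiers, and let $N\nrm X\nrm A$. Let $q\colon X\to X/N$ be the quotient, and let $\gamma\colon A\to[X]$ classify the conjugation action. For $X\leq T\leq A$ the restriction of this action to $T$ is the conjugation action of $T$, with middle object the kernel pair $(R,r_1,r_2)$ of $T\to T/X$. If $N\nrm R$, then $N\nrm T$, by taking images along $r_1$. If $N\nrm T$, then $r_1^{-1}(N)\wedge\ker(r_2)$, which is the copy of $N$ in $R$, is normal in $R$. By Lemma \ref{descend} we conclude that $N\nrm T$ if and only if $T\leq\gamma^{-1}([q])$. The case $T=X$ gives $X\leq\gamma^{-1}([q])$, and so $\gamma^{-1}([q])$ is the relative normalizer.
\end{proof}

The next lemma uses the formula by which normalizers are lifted to functor categories in \cite{Gray20}.

\begin{lemma}\label{liftrel}
If $\C$ has relative normalizers, then so does $\Grpd(\C)$.
\end{lemma}
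\begin{proof}
Present a groupoid by its object of arrows $A$ and its source and target endomorphisms $s$ and $t$, which satisfy $st=t$ and $ts=s$. Its subgroupoids are the subobjects of $A$ stable under $s$ and $t$, and a subgroupoid is normal exactly when it is normal in $\C$. Given $N\nrm X\nrm A$ in $\Grpd(\C)$, let $W$ be the relative normalizer in $\C$. The subobject $W\wedge s^{-1}(W)\wedge t^{-1}(W)$ is the largest subgroupoid contained in $W$, and is therefore the relative normalizer in $\Grpd(\C)$.
\end{proof}

From now on we write an internal groupoid $X$ as
\[
\xymatrix{X_2 \ar[r]^{m} & X_1 \ar@<6pt>[r]^{d} \ar@<-6pt>[r]_{c} & X_0, \ar[l]|-{e}}
\]
where $X_2$ is the object of composable pairs, with projections satisfying $c\pi_1=d\pi_2$. The object of composable triples is $X_3$. Let $\varphi$ and $\psi$ be actions of an object $T$ on $X_1$. We call $(\varphi,\psi)$ \emph{adjacent} if $c_!\varphi$ and $d_!\psi$ are defined and equal. In that case the pullback $X_2$ inherits an action $\varphi\otimes\psi$. If moreover this action descends along $m$, we put
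\[
\varphi*\psi=m_!(\varphi\otimes\psi).
\]
So $*$ is a partial binary operation on $\Act(T,X_1)$, and it is preserved by restriction. An equation involving $*$, $d_!$ or $c_!$ includes the assertion that its terms are defined.

\begin{lemma}\label{star}
Let $\varphi,\psi,\chi,\zeta$ be actions of $T$ on $X_1$.
\begin{enumerate}[(a)]
\item Suppose that $\varphi*\psi$ and $\psi*\chi$ are defined. If one of $(\varphi*\psi)*\chi$ and $\varphi*(\psi*\chi)$ is defined, then so is the other, and they are equal.
\item If $\varphi*\zeta=\varphi$, $\zeta*\zeta=\zeta$ and $\zeta*\psi=\psi$, then $\varphi*\psi$ is defined.
\item If $\zeta*\zeta=\zeta$, then $e\colon(X_0,d_!\zeta)\to(X_1,\zeta)$ is equivariant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $cm=c\pi_2$, Lemma \ref{equiv}(b) gives $c_!(\varphi*\psi)=c_!\psi=d_!\chi$. So $(\varphi*\psi,\chi)$ is adjacent, and by symmetry so is $(\varphi,\psi*\chi)$. Give $X_3$ the action induced by $\varphi$, $\psi$ and $\chi$. The split epimorphisms
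\[
m\times1\colon X_3\to(X_2,(\varphi*\psi)\otimes\chi),\qquad
1\times m\colon X_3\to(X_2,\varphi\otimes(\psi*\chi))
\]
are equivariant. By Lemma \ref{equiv}(b), each of the equations $(\varphi*\psi)*\chi=\theta$ and $\varphi*(\psi*\chi)=\theta$ is then equivalent to the equivariance of $m(m\times1)=m(1\times m)\colon X_3\to(X_1,\theta)$.

(b) We have $c_!\varphi=d_!\zeta=c_!\zeta=d_!\psi$, so $(\varphi,\psi)$ is adjacent. For the action on $X_3$ induced by $\varphi$, $\zeta$ and $\psi$, both $m\times1$ and $1\times m$ are equivariant morphisms to $(X_2,\varphi\otimes\psi)$. Because $X$ is a groupoid, they form the kernel pair of $m$, and Lemma \ref{equiv}(c) applies.

(c) The joint equalizer of the equivariant morphisms $\pi_1$, $\pi_2$ and $m$ from $(X_2,\zeta\otimes\zeta)$ to $(X_1,\zeta)$ is $\langle e,e\rangle\colon X_0\to X_2$. Hence $e$ is equivariant for some action on $X_0$. Since $de=1$, that action is $d_!\zeta$.
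\end{proof}

\begin{lemma}\label{grpdaction}
Let $B$ and $X$ be internal groupoids. The actions of $B$ on $X$ in $\Grpd(\C)$ correspond bijectively, and naturally in $B$, to the actions $\varphi$ of $B_1$ on $X_1$ such that
\begin{equation}\label{mult}
(\varphi\pi_1)*(\varphi\pi_2)=\varphi m\qquad\text{in }\Act(B_2,X_1).
\end{equation}
Each such $\varphi$ satisfies
\begin{equation}\label{units}
(\varphi e)*(\varphi e)=\varphi e,\qquad(\varphi ed)*\varphi=\varphi=\varphi*(\varphi ec).
\end{equation}
\end{lemma}
\begin{proof}
The equations \eqref{units} are the restrictions of \eqref{mult} along $\langle e,e\rangle$, $\langle ed,1\rangle$ and $\langle1,ec\rangle$.

Finite limits are computed levelwise, so a split extension of groupoids is the same as an internal category in the category of split extensions in $\C$. Morphisms of split extensions are determined by their outer components. An action of $B$ on $X$ therefore amounts to actions $\varphi_0\in\Act(B_0,X_0)$ and $\varphi\in\Act(B_1,X_1)$ for which the structure morphisms of $X$ and $B$ lift to morphisms of split extensions; the axioms of an internal category then hold automatically. The conditions for $d$ and $c$, for $e$, and for $m$ are, respectively:
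\begin{enumerate}[(i)]
\item $d_!\varphi=\varphi_0d$ and $c_!\varphi=\varphi_0c$;
\item $e\colon(X_0,\varphi_0)\to(X_1,\varphi e)$ is equivariant;
\item $m\colon(X_2,\varphi\pi_1\otimes\varphi\pi_2)\to(X_1,\varphi m)$ is equivariant.
\end{enumerate}
These imply \eqref{mult}, and restricting (i) along $e$ shows that $\varphi_0=d_!(\varphi e)$ is determined by $\varphi$. Conversely, suppose that \eqref{mult} holds. By the first equation of \eqref{units} we may put $\varphi_0=d_!(\varphi e)=c_!(\varphi e)$. The other two give $d_!\varphi=c_!(\varphi ed)=\varphi_0d$ and $c_!\varphi=d_!(\varphi ec)=\varphi_0c$, which is (i). Condition (ii) is Lemma \ref{star}(c), and (iii) is \eqref{mult}.
\end{proof}

\begin{proposition}\label{construction}
If each split epimorphism in $\C$ has a classifier, then $\Grpd(\C)$ is action representable.
\end{proposition}
\begin{proof}
Identity morphisms have classifiers, so $\C$ is action representable. Let $X$ be an internal groupoid. For each object $T$ of $\C$ we define a category $\G(T)$. Its objects are the $\xi\in\Act(T,X_1)$ with $\xi*\xi=\xi$. An arrow from $\xi$ to $\zeta$ is a triple $(\xi,\varphi,\zeta)$ with $\xi*\varphi=\varphi=\varphi*\zeta$. The identity of $\xi$ is $(\xi,\xi,\xi)$, and the composite of $(\xi,\varphi,\zeta)$ and $(\zeta,\psi,\eta)$ is $(\xi,\varphi*\psi,\eta)$. Here $\varphi*\psi$ is defined by Lemma \ref{star}(b), while Lemma \ref{star}(a) shows that this triple is an arrow and that composition is associative. Restriction makes $\G$ a functor from $\C^{\mathrm{op}}$ to categories.

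The functor of adjacent pairs is the pullback of
\[
\Act(-,c)\longrightarrow\Act(-,X_0)\longleftarrow\Act(-,d),
\]
and $\otimes$ is a natural transformation from it to $\Act(-,X_2)$. Pulling back $\Act(-,m)\to\Act(-,X_2)$ along $\otimes$ gives the functor of triples $(\varphi,\psi,\chi)$ with $\varphi*\psi=\chi$. Since $d$, $c$ and $m$ are split epimorphisms, this functor is representable. The functors of objects and of arrows of $\G$ are obtained from it and from $\Act(-,X_1)$ by finite limits, so they too are representable. By the Yoneda lemma $\G$ is represented by an internal category $G$, which is necessarily a groupoid.

An internal functor $B\to G$ consists of an object $\xi$ of $\G(B_0)$ and an arrow $(\xi d,\varphi,\xi c)$ of $\G(B_1)$ such that $\varphi e=\xi$ and \eqref{mult} holds. In view of \eqref{units}, this is the same as an action $\varphi$ satisfying \eqref{mult}. By Lemma \ref{grpdaction}, $G$ represents the actions on $X$.
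\end{proof}

\begin{theorem}\label{thm:main}
For a semi-abelian category $\C$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\Grpd(\C)$ is action representable;
\item $\C$ is action representable and has relative normalizers;
\item each regular epimorphism in $\C$ has a classifier;
\item $\Grpd(\C)$ is action representable and has relative normalizers.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $[1_X]=[X]$, conditions (b) and (c) are equivalent by Lemma \ref{relnorm}. Together they imply (d), by Proposition \ref{construction} and Lemma \ref{liftrel}, and (d) implies (a).

Assume (a), and let $q\colon X\to Q$ be a regular epimorphism. Regard its kernel pair $R$ as an internal groupoid, and write $DB$ for the discrete groupoid on an object $B$ of $\C$. An action of $DB$ on $R$ is a pair of actions of $B$ on $X$ and on the object of arrows of $R$ making the structure morphisms equivariant. By Lemma \ref{equiv} this is the same as an action of $B$ on $X$ which descends along $q$. Thus there are natural bijections
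\[
\Act(B,q)\cong\Act(DB,R)\cong\hom(DB,[R])\cong\hom(B,[R]_0),
\]
which proves (c).
\end{proof}

\begin{remark}
For groups, the classifying groupoid corresponds to Norrie's actor of a crossed module \cite{Norrie}; see Ramasu \cite{Ramasu}. Gran and Gray \cite{GG} obtain it as a subobject of the classifying reflexive graph. They need normalizers to construct that graph, and algebraic coherence to show, through commutator identities, that the subobject is a groupoid. Proposition \ref{construction} uses neither the graph nor commutators. The use of discrete groupoids to return to $\C$ is taken from \cite{GG}. Condition (c) should be compared with Gray's results that the category of morphisms of $\C$ is action representable if and only if $\C$ is action representable with normalizers \cite{Gray14}, if and only if \emph{every} morphism has a classifier \cite{Gray26}.
\end{remark}

Let $\Grpd^n(\C)$ denote the category of $n$-fold internal groupoids, obtained by iterating $\Grpd$, and $2\text{-}\Grpd(\C)$ the category of internal $2$-groupoids. These were shown to be action representable in \cite{GG} and \cite{EG}, respectively, when $\C$ is action representable, is algebraically coherent and has normalizers.

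\begin{corollary}\label{cor:nfold}
If $\Grpd^n(\C)$ is action representable for some $n\geq1$, then it is so for all $n\geq1$. This happens exactly when $\C$ is action representable and has relative normalizers, and in that case $2\text{-}\Grpd(\C)$ is action representable as well.
\end{corollary}
\begin{proof}
For the first two claims apply Theorem \ref{thm:main} repeatedly, using (b)$\Rightarrow$(d) to increase $n$ and (a)$\Rightarrow$(b) to decrease it. By \cite{EG}, $2\text{-}\Grpd(\C)$ is semi-abelian and is a full reflective and coreflective subcategory of $\Grpd^2(\C)$. By \cite[Proposition 2.9]{GG}, a full coreflective semi-abelian subcategory whose inclusion preserves split extensions inherits action representability.
\end{proof}

\section{Algebraic coherence and local presentability}

We now show that, in two broad classes of categories, action representability already forces the existence of relative normalizers. Both proofs exploit the fact that an action can be transported along an isomorphism, compatibly with restriction. An automorphism is equivariant for an action exactly when transport along it fixes that action.

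\begin{proposition}\label{coherent}
If $\C$ is action representable and algebraically coherent, then each regular epimorphism in $\C$ has a classifier.
\end{proposition}
\begin{proof}
Let $q\colon X\to Q$ be a regular epimorphism with kernel pair $(R,r_1,r_2)$, and let $T=X\times_QX\times_QX$. Using generalized elements, define $i_1,i_2,i_3\colon R\to T$ and $p\colon T\to R$ by
\begin{gather*}
i_1(x,y)=(x,y,y),\qquad i_2(x,y)=(x,y,x),\qquad i_3(x,y)=(x,x,y),\\
p(x,y,z)=(x,y).
\end{gather*}
Let $\tau_k$ be the automorphism of $T$ which exchanges the two coordinates other than the $k$th. Then $i_k$ is the equalizer of $\tau_k$ and $1_T$, so an action on $T$ making $\tau_k$ equivariant induces, through $i_k$, an action on $R$.

Let $F(B)$ be the set of actions of $B$ on $T$ for which $\tau_1,\tau_2,\tau_3$ are equivariant and the three induced actions on $R$ coincide. The functor $F$ is obtained from $\Act(-,T)$ by equalizing natural transformations, first into $\Act(-,T)$ and then into $\Act(-,R)$. It is therefore representable. Taking the induced action on the limit $T$ gives a natural transformation $\Act(-,q)\to F$. Since idempotents split in $\C$, it suffices to find a natural retraction of it.

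Fix an element of $F(B)$, so that all the $\tau_k$ and $i_k$ are equivariant. The diagonal $\Delta\colon X\to R$ is the equalizer of $i_1$ and $i_2$, so $X$ inherits an action. This construction is natural in $B$, and returns the original action when we start from an element of $\Act(B,q)$. It remains to see that the action on $X$ always descends along $q$.

The morphism $i_1$ is a section of $(x,y,z)\mapsto(x,z)$, and the kernel of the latter factors through $i_2$. Hence $T$ is the join of $i_1$ and $i_2$. As $pi_1=pi_2=1_R$, the graph $\langle1,p\rangle\colon T\to T\times R$ is the join of the invariant subobjects $\langle i_1,1\rangle$ and $\langle i_2,1\rangle$. By algebraic coherence the graph is invariant. Its projection to $T$ is an equivariant isomorphism, and so $p$ is equivariant. Therefore
\[
\Delta r_1=pi_3\qquad\text{and}\qquad\Delta r_2=p\tau_2i_1
\]
are equivariant. By Lemma \ref{equiv}(b) so are $r_1$ and $r_2$, and Lemma \ref{equiv}(c) completes the proof.
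\end{proof}

For locally presentable and accessible categories we refer to \cite{AR}. We need two facts about them: accessible categories and accessible functors are closed under small pseudolimits \cite[Theorem 5.1.6]{MP}, and a complete accessible category is locally presentable \cite[Corollary 2.47]{AR}.

\begin{lemma}\label{coproduct}
Let $\C$ be action representable and locally presentable, and let $B$ be the coproduct of a small family $(B_k)$. If a morphism between objects with actions of $B$ is equivariant for each $B_k$, then it is equivariant for $B$.
\end{lemma}
\begin{proof}
Let $\A$ be the category whose objects are the objects of $\C$ with an action of $B$, and whose morphisms are the morphisms equivariant for each $B_k$. Let $U\colon\A\to\C$ be the forgetful functor. By action representability an action of $B$ is the same as a family of actions of the $B_k$. So $\A$ is equivalent to the wide pseudopullback of the functors $K_{B_k}\colon\Pt(B_k)\to\C$. These are right adjoints between locally presentable categories, and so they preserve limits and are accessible. It follows that $\A$ is locally presentable, in particular cocomplete, and that $U$ is accessible. Fix a regular cardinal $\mu$ such that $\C$ is locally $\mu$-presentable and $U$ preserves $\mu$-directed colimits.

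Call a morphism of $\A$ \emph{good} if it is equivariant for $B$. Isomorphisms of $\A$ are good, because transport commutes with restriction and an action of $B$ is determined by its restrictions to the $B_k$. Next, a morphism $j\colon V\to W$ of $\A$ is good whenever $Uj$ is the joint equalizer of a group of automorphisms of $W$ in $\A$. Indeed, by Lemma \ref{equiv}(a) some action of $B$ on $UV$ makes $j$ equivariant. By Lemma \ref{equiv}(b) its restrictions to the $B_k$ are those of $V$, so it is the action of $V$.

Now let $u\colon Z\to Y$ be a morphism of $\A$ with a retraction $r$ in $\A$. Take a set $I$ of cardinality $\mu$. For $J\subseteq I$ let $Y_J$ be the wide pushout in $\A$ of $J$ copies of $u$, so that $Y_\emptyset=Z$ and $Y_{\{i\}}=Y$. The canonical morphism $j_J\colon Y_J\to Y_I$ has a retraction $r_J$, which fixes the copies of $Y$ indexed by $J$ and maps the others to $Z$ by $r$. Each permutation $\sigma$ of $I$ induces an automorphism $\sigma$ of $Y_I$, and the idempotents $\varepsilon_J=j_Jr_J$ satisfy
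\[
\varepsilon_J\varepsilon_{J'}=\varepsilon_{J\cap J'},\qquad\sigma\varepsilon_J=\varepsilon_{\sigma(J)}\sigma.
\]

We claim that, for finite $L\subseteq I$, the monomorphism $Uj_L$ is the joint equalizer of the permutations fixing $L$ pointwise. It certainly equalizes them. Let $g\colon P\to UY_I$ be fixed by all of them. We must show that $\varepsilon_Lg=g$, and for this we may assume that $P$ is $\mu$-presentable. As $Y_I$ is the $\mu$-directed colimit of the $Y_J$ with $|J|<\mu$, we have $\varepsilon_Jg=g$ for some such $J$ containing $L$. Choose $\sigma$ fixing $L$ pointwise with $\sigma(J)\cap J=L$. Then
\[
g=\sigma g=\sigma\varepsilon_Jg=\varepsilon_{\sigma(J)}\sigma g=\varepsilon_{\sigma(J)}g=\varepsilon_{\sigma(J)}\varepsilon_Jg=\varepsilon_Lg,
\]
as claimed.

Consequently $j_\emptyset$ and $j_{\{i\}}$ are good. Since $j_{\{i\}}u=j_\emptyset$, Lemma \ref{equiv}(b) shows that $u$ is good. Finally, any morphism $f\colon X\to Y$ of $\A$ is the composite of the split monomorphism $\langle1,f\rangle\colon X\to X\times Y$ of $\A$ and the second projection, where $X\times Y$ carries the product action of $B$. Both are good, and hence so is $f$.
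\end{proof}

\begin{proposition}\label{presentable}
If $\C$ is action representable and locally presentable, then each morphism in $\C$ has a classifier, and $\C$ has normalizers.
\end{proposition}
\begin{proof}
Let $f\colon X\to Y$ be a morphism. We first check that, if $S$ acts on $X$ and $Y$ and $f$ becomes equivariant after restriction along a regular epimorphism $w\colon B\to S$, then $f$ is equivariant for $S$. Let $A$ and $A'$ be the middle objects of the two split extensions of $S$, and let $v\colon B\times_SA\to B\times_SA'$ lift $f$. The kernel of the regular epimorphism $B\times_SA\to A$ is the composite of $\ker(w)$ with the section $B\to B\times_SA$. As $v$ preserves sections, the composite of $v$ with the projection to $A'$ vanishes on this kernel. It therefore induces a morphism $A\to A'$, which lies in $\Pt(S)$ and lifts $f$.

The subobjects $B_k$ of $[X]\times[Y]$ whose actions make $f$ equivariant form a set, since $\C$ is well-powered. Let $S$ be the image of $\coprod B_k\to[X]\times[Y]$. By Lemma \ref{coproduct} and the previous paragraph, $f$ is equivariant for $S$. If $f$ is equivariant for the actions classified by some $B\to[X]\times[Y]$, then by the previous paragraph the image of this morphism is one of the $B_k$, and so lies in $S$. Thus $S=[f]$.

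The existence of normalizers now follows as in \cite{Gray14,Gray26}; we recall the argument. Let $n\colon N\to A$ be a monomorphism. Then $[n]$ is the subobject of $[A]$ classifying the actions for which $N$ is invariant. Let $\gamma\colon A\to[A]$ classify the conjugation action, and let $N\leq T\leq A$. The restriction of this action to $T$ is given by $A\times T\rightleftarrows T$, which contains $T\times T\rightleftarrows T$. By Lemma \ref{equiv}(b), $N$ is invariant for it exactly when $N$ is the zero class of a reflexive relation on $T$, that is, when $N\nrm T$. Hence $\gamma^{-1}([n])$ is the normalizer of $N$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $\C$ be a semi-abelian category with at least one of the following properties:
\begin{enumerate}[(a)]
\item $\C$ has normalizers;
\item $\C$ is algebraically coherent;
\item $\C$ is locally presentable.
\end{enumerate}
Then $\Grpd(\C)$ is action representable if and only if $\C$ is action representable.
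\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:main}, together with Proposition \ref{coherent} in case (b) and Proposition \ref{presentable} in case (c).
\end{proof}

\begin{remark}
The link between action representability and actions of coproducts in locally presentable categories is due to Borceux, Janelidze and Kelly \cite{BJK2}. Lemma \ref{coproduct} says that their bijection on actions extends to equivariant morphisms. For varieties it is close to a definability theorem of H\'ebert, McKenzie and Weaver \cite{HMW}, according to which additional operations are given by terms if every algebra in the variety generated by the reducts has a unique expansion.
\end{remark}

Varieties are locally presentable, so with Corollary \ref{cor:nfold} we obtain:

\begin{corollary}\label{cor:variety}
Let $\C$ be a semi-abelian variety and let $n\geq1$. Then $\Grpd^n(\C)$ is action representable if and only if $\C$ is action representable.
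\end{corollary}

\section{Examples and a counterexample}

The algebras in this section have finitely many sorts. Each sort is a Boolean ring, with no unit in the signature, and all further operations preserve zero. Passing to the product of the sorts turns a variety of such algebras into a one-sorted variety of $\Omega$-groups with a Boolean ring reduct. It is therefore semi-abelian and congruence distributive. Action representability will be checked by means of the following lemma.

\begin{lemma}\label{hull}
Suppose that each object $X$ of $\C$ admits a normal monomorphism $m\colon X\to M$ which extends uniquely along every normal monomorphism $X\to A$. Then $\C$ is action representable.
\end{lemma}
\begin{proof}
We show that the conjugation action of $M$ on $X$ is generic. Its middle object is the kernel pair $(R,r_1,r_2)$ of $M\to M/X$. Given \eqref{spl}, let $h\colon A\to M$ be the extension of $m$. The composite $A\to M\to M/X$ factors through $\alpha$, so $v=\langle h,h\beta\alpha\rangle$ lands in $R$, and $(1_X,v,h\beta)$ is a morphism of split extensions. For any such morphism $(1_X,v',w')$, the morphism $r_1v'$ extends $m$ and so equals $h$. Then $w'=r_1v'\beta=h\beta$ and $r_2v'=w'\alpha=h\beta\alpha$.
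\end{proof}

Our first example shows that, even among varieties, Corollary \ref{cor:variety} covers cases to which the theorem of \cite{GG} does not apply. Let $S$ be the algebra with three sorts, each a copy of the ring $\F$, and with five further operations of types
\[
1\times3\to1,\quad2\times3\to2,\quad1\times2\to1,\quad1\times2\to2,\quad1\times2\times3\to3,
\]
each of which multiplies its arguments. Let $\V$ be the variety generated by $S$.

\begin{proposition}\label{variety}
The variety $\V$ is action representable but not algebraically coherent.
\end{proposition}
\begin{proof}
The subalgebras of $S$ are the algebras $S_\Sigma$, for $\Sigma\subseteq\{1,2,3\}$, whose non-zero sorts are those in $\Sigma$. Each quotient of one of them is isomorphic to another. By J\'onsson's lemma \cite{Jonsson}, a subdirectly irreducible member of $\V$ is a quotient of a subalgebra of $S$, and hence embeds in $S$. So each $A$ in $\V$ is a triple of subrings of a power of $\F$ such that, with $A_{12}=A_1\cap A_2$,
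\[
A_1A_3\subseteq A_1,\quad A_2A_3\subseteq A_2,\quad A_1A_2\subseteq A_{12},\quad A_1A_2A_3\subseteq A_3.
\]

\emph{Normalizers.} For a subalgebra $Y$ of $A$ put
\begin{align*}
W_i&=\{a\in A_i\mid aY_i\cup aY_3\subseteq Y_i,\ aY_{3-i}\subseteq Y_{12}\}\qquad(i=1,2),\\
W_3&=\{a\in A_3\mid aY_j\subseteq Y_j\text{ for }j=1,2,3,\ aY_{12}\subseteq Y_3\}.
\end{align*}
The products are multilinear, so $Y\nrm A$ exactly when each product with an argument in $Y$ lies in $Y$. This is equivalent to $W_i=A_i$ for all $i$; for the ternary product with $y\in Y_3$, use $a_1a_2y=(a_1y)(a_2y)y$. In general each $W_i$ is a subring, and $W_iW_3\subseteq W_i$. For $w_i\in W_i$ and any $j$ we have
\[
w_1w_2Y_j\subseteq w_1Y_2\subseteq Y_{12},\qquad w_1w_2w_3Y_j\subseteq w_3Y_{12}\subseteq Y_{12}\cap Y_3.
\]
So $W$ is a subalgebra, and it is the normalizer of $Y$. In particular, in $S$ the normalizer of $S_{\{i\}}$ is $S_{\{i,3\}}$ for $i=1,2$, and every other non-zero subalgebra is its own normalizer.

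\emph{Normality is transitive.} Let $Y\nrm X\nrm A$. Each condition defining $W$ concerns a product $ay$ with $y$ in $Y$, and $ay=(ay)y$. If $a\in A_3$ and the condition is $aY_j\subseteq Y_j$, then $ay\in X_j$ and so $(ay)y\in Y_j$. In all other cases $ay$ belongs to $X$ in the same sort as $a$, and the condition follows from the same condition for $Y\nrm X$. Thus $Y\nrm A$.

\emph{Action representability.} Given $X$, consider the homomorphisms $h\colon X\to S$ with subdirectly irreducible image. They are jointly injective. Let $N_h$ be the normalizer of $h(X)$ in $S$, and let $M$ be the normalizer of $X$ in $\prod_hN_h$. Suppose that $X\nrm A$. We show that each $h$ extends uniquely to a homomorphism $A\to N_h$. The resulting homomorphism $A\to\prod_hN_h$ then lands in $M$, because $X$ is normal in its image, and Lemma \ref{hull} applies.

By transitivity $\ker(h)\nrm A$, so we may choose $P\nrm A$ maximal with $P\cap X=\ker(h)$. Each non-zero normal subalgebra of $A/P$ meets $X/\ker(h)$ non-trivially, and so contains the least non-zero normal subalgebra of $X/\ker(h)$. Hence $A/P$ is subdirectly irreducible and embeds in $S$. The restriction to $X$ of the resulting $g\colon A\to S$ has the same kernel as $h$, and so equals $h$, as each sort of $S$ has two elements. Since $h(X)\nrm g(A)$, the homomorphism $g$ lands in $N_h$. For uniqueness, let $h(X)=S_\Sigma$, and for $i\in\Sigma$ choose $x_i\in X_i$ with $h(x_i)=1$. Any extension $g$ satisfies $g(a)=h(ax_i)$ for $a\in A_i$, and also for $a\in A_3$ when $\Sigma$ is $\{1\}$ or $\{2\}$. These are all the non-zero sorts of $N_h$.

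\emph{Failure of coherence.} Restrict the conjugation action of $S$ on itself to $B=S_{\{3\}}$; the middle object is $S\times B$. For $i=1,2$ the subalgebra $S_{\{i\}}$ is invariant, being normal in $S_{\{i,3\}}$. Their join $S_{\{1,2\}}$ is not. Indeed, a subalgebra of $S\times B$ containing $(1,0)$ in sorts $1$ and $2$, and $(1,1)$ in sort $3$, also contains their ternary product $(1,0)$ in sort $3$.
\end{proof}

We turn to the counterexample. By Theorem \ref{thm:three} it cannot be a variety, and it will consist of finite algebras. A \emph{pattern} is a finite set $E=E_1\sqcup E_2\sqcup E_3\sqcup E_4$ with partial maps
\[
p\colon E_1\rightharpoonup E_2,\qquad l\colon E_2\rightharpoonup E_3,\qquad r\colon E_2\rightharpoonup E_4,
\]
together with the following colouring. A point of $E_2$ is \emph{full} if both $l$ and $r$ are defined at it. Each full point is either \emph{black} or \emph{white}, other points have no colour, and we require that
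\begin{equation}\label{isolated}
l^{-1}(l(q))=\{q\}=r^{-1}(r(q))\qquad\text{for each black point }q.
\end{equation}
For $u\subseteq E_3$ and $v\subseteq E_4$, let $\Bl(u,v)$ and $\Wh(u,v)$ be the sets of black and of white points in $l^{-1}(u)\cap r^{-1}(v)$. The algebra $P(E)$ has as its four sorts the Boolean rings of subsets of $E_1,\dots,E_4$. Its further operations are $p^{-1}$, $l^{-1}$, $r^{-1}$ and, for $x\subseteq E_1$ and $y\subseteq E_2$,
\begin{gather*}
\lambda(y,u,v)=l(y\cap\Bl(u,v)),\qquad\rho(y,u,v)=r(y\cap\Bl(u,v)),\\
\omega(x,u,v)=p(x)\cap\Wh(u,v).
\end{gather*}
Let $\PP$ be the category of algebras isomorphic to some $P(E)$, with all homomorphisms. Call a subset $D$ of a pattern $E$ \emph{closed} if it satisfies:
\begin{enumerate}
\item[(C1)] if $p(z)$, $l(z)$ or $r(z)$ lies in $D$, then $z\in D$;
\item[(C2)] if $q\in D$ is black, then $l(q)\in D$ and $r(q)\in D$;
\item[(C3)] if $n\in D$ and $p(n)$ is white, then $p(n)\in D$.
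\end{enumerate}
We regard such a $D$ as a pattern by leaving $p$, $l$ and $r$ undefined wherever their value lies outside $D$. The points which remain full keep their colour.

\begin{lemma}\label{patterns}
The category $\PP$ is semi-abelian. The subobjects of $P(E)$ are its subalgebras, and the normal ones are the $P(D)$ with $D$ closed in $E$.
\end{lemma}
\begin{proof}
It suffices to identify the kernels, and to show that $\PP$ is closed under finite products, subalgebras and quotients in the variety it generates and has binary coproducts. Finite products are given by disjoint unions of patterns.

\emph{Subalgebras.} Let $Y$ be a subalgebra of $P(E)$, and let $F_i$ be the set of atoms of the ring $Y_i$. For atoms $Q$ and $U$ put $l(Q)=U$ when $Q\subseteq l^{-1}(U)$, and define $p$ and $r$ on atoms in the same way. Let $Q$ be full in $F$, with $l(Q)=U$ and $r(Q)=V$. By \eqref{isolated} the set of black points of $Q$ is $l^{-1}(\lambda(Q,U,V))$, which belongs to $Y_2$. So all points of $Q$ have the same colour, and we give $Q$ that colour. If $Q$ is black, then $\lambda(Q,U,V)$ is a non-empty member of $Y_3$ contained in $U$. It therefore equals $U$, and $l^{-1}(U)=Q$. The same holds for $\rho$ and $V$. Hence $F$ is a pattern, and the bijection $P(F)\to Y$ given by taking unions preserves the ring operations, $p^{-1}$, $l^{-1}$, $r^{-1}$, $\lambda$ and $\rho$. For $x,u,v$ in $Y$, the set $\omega(x,u,v)$ belongs to $Y_2$, so it contains an atom $Q$ exactly when it meets $Q$. This happens exactly when $Q\subseteq\Wh(u,v)$ and $x\cap p^{-1}(Q)$ contains an atom. So $\omega$ is preserved too.

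\emph{Quotients.} The kernel of a homomorphism out of $P(E)$ is an ideal in each sort, so it consists of the subsets of some $D\subseteq E$. Each of the six further operations vanishes when its first argument does, and so takes its value in the kernel when its first argument is in the kernel. Taking that argument to be a singleton, with $u=E_3$ and $v=E_4$, gives (C1)--(C3). Conversely, let $D$ be closed. By (C1) the set $E\setminus D$ is stable under $p$, $l$ and $r$, so it is a pattern, and the surjection $P(E)\to P(E\setminus D)$, $z\mapsto z\setminus D$, preserves $p^{-1}$, $l^{-1}$ and $r^{-1}$. It preserves $\lambda$ and $\rho$ by (C2), and $\omega$ by (C3). By the previous paragraph its kernel is the algebra of the pattern $D$.

\emph{Coproducts.} Suppose that $P(E)$ is generated by $k$ elements. For $z\in E$ let $g(z)\subseteq\{1,\dots,k\}$ record which generators contain $z$. Define the \emph{type} $t(z)$ as follows, leaving a blank wherever an entry is undefined. For $q\in E_2$ put
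\[
t(q)=\bigl(g(q),\ g(l(q)),\ g(r(q)),\ \text{colour of }q,\ \{g(n)\mid p(n)=q\}\bigr).
\]
For $n\in E_1$ put $t(n)=(g(n),t(p(n)))$. For $a\in E_3\cup E_4$ put $t(a)=(g(a),t(q))$, where $q$ is the black point mapped to $a$, if there is one. By \eqref{isolated}, the type of a point determines the types of its images under $p$, $l$ and $r$. The type of $q\in E_2$ also determines its colour and the set of types occurring in $p^{-1}(q)$, and the type of $a\in E_3\cup E_4$ determines that of the black point mapped to it. Consequently the subsets in which membership depends only on type form a subalgebra. It contains the generators, so distinct points of the same sort have distinct types. Thus $|E|$ is bounded in terms of $k$.

It follows that, for $X$ and $Y$ in $\PP$, there are up to isomorphism only finitely many cospans $X\to Z\leftarrow Y$ in $\PP$ whose images generate $Z$. In the product of these algebras $Z$, the subalgebra generated by the images of $X$ and $Y$ is a coproduct in $\PP$.
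\end{proof}

\begin{lemma}\label{patternsAR}
The category $\PP$ is action representable.
\end{lemma}
\begin{proof}
Enlarge a pattern $D$ to a pattern $\widehat D$ as follows, all new points being distinct.
\begin{itemize}
\item For each $q\in D_2$ which is not full, add a new point for each missing value $l(q)$ or $r(q)$, and colour $q$ white.
\item For each $n\in D_1$ at which $p$ is undefined, add three new points $p(n)$, $l(p(n))$ and $r(p(n))$, and colour $p(n)$ black.
\end{itemize}
Then $\widehat D$ satisfies \eqref{isolated} and contains $D$ as a closed subset. Let $D$ also be a closed subset of a pattern $E$. By Lemmas \ref{hull} and \ref{patterns} it is enough to show that exactly one homomorphism $P(E)\to P(\widehat D)$ is the identity on $P(D)$.

A family of ring homomorphisms between the four sorts is of the form $f^{-1}$ for a unique sort-preserving partial map $f\colon\widehat D\rightharpoonup E$. It preserves $p^{-1}$, $l^{-1}$ and $r^{-1}$ exactly when $fp=pf$, $fl=lf$ and $fr=rf$ as partial maps. It is the identity on $P(D)$ exactly when $f$ is the identity on $D$ and sends no new point into $D$. By the construction of $\widehat D$, the identity of $D$ has exactly one extension $f$ satisfying the three equations. It sends no new point into $D$, by (C1) and the definition of the pattern on $D$. It remains to check that $f^{-1}$ preserves $\omega$, $\lambda$ and $\rho$.

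First, if $q\in\widehat D_2$ and $f(q)$ is full, then $q$ and $f(q)$ have the same colour. This is clear if $q$ is full in $D$. If $q\in D$ is not full in $D$, then it is white in $\widehat D$, and it is not black in $E$ by (C2). If $q=p(n)$ is new, then it is black, and $f(q)\notin D$ is not white by (C3). Hence
\begin{equation}\label{colours}
\Bl(f^{-1}u,f^{-1}v)=f^{-1}\Bl(u,v),\qquad\Wh(f^{-1}u,f^{-1}v)=f^{-1}\Wh(u,v).
\end{equation}

Each white point $q$ of $\widehat D$ lies in $D$, and by (C1) the set $p^{-1}(q)$ is the same subset of $D$ in both patterns. Together with \eqref{colours}, this shows that $f^{-1}$ preserves $\omega$.

The inclusion $\lambda(f^{-1}y,f^{-1}u,f^{-1}v)\subseteq f^{-1}\lambda(y,u,v)$ follows from \eqref{colours} and $fl=lf$. For the converse, suppose that $f(a)=l(q')$ with $q'\in y\cap\Bl(u,v)$. Then $a=l(q)$ for some $q\in\widehat D_2$: if $a$ is new this holds by construction, and if $a\in D$ then $q'\in D$ by (C1) and we take $q=q'$. Now $l(f(q))=f(a)=l(q')$, so $f(q)=q'$ by \eqref{isolated}. By \eqref{colours} we get $a\in\lambda(f^{-1}y,f^{-1}u,f^{-1}v)$. The argument for $\rho$ is the same.
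\end{proof}

\begin{theorem}\label{thm:counter}
The semi-abelian category $\PP$ is action representable, but $\Grpd(\PP)$ is not action representable.
\end{theorem}
\begin{proof}
By Lemma \ref{patternsAR} and Theorem \ref{thm:main} we need only exhibit a chain with no relative normalizer. Let $E=\{n,q,a,b\}$, where $p(n)=q$, $l(q)=a$, $r(q)=b$ and $q$ is white. By Lemma \ref{patterns},
\[
P(\{n\})\nrm P(\{n,q\})\nrm P(E).
\]
The sets $\{n,q,a\}$ and $\{n,q,b\}$ are closed in $E$. The point $q$ is full in neither of them, so $\{n\}$ is closed in both. A relative normalizer would thus contain both $P(\{n,q,a\})$ and $P(\{n,q,b\})$, and so would be $P(E)$. But $\{n\}$ is not closed in $E$, since it violates (C3).
\end{proof}

\begin{example}
Let $\PP_0$ be the full subcategory of $\PP$ given by the patterns with $E_1=\emptyset$. It is closed under finite products, subalgebras, quotients and the construction $D\mapsto\widehat D$, so the proofs above show that it is semi-abelian and action representable. Here (C3) is vacuous, and by (C2) a black point of $E$ lying in a closed subset is still black in that subset. So normality is transitive in $\PP_0$, and the relative normalizer of $N\nrm X\nrm A$ is $A$ itself. By Theorem \ref{thm:main}, $\Grpd(\PP_0)$ is action representable.

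However, $\PP_0$ does not have normalizers. For the pattern $\{q,a,b\}$ with $l(q)=a$, $r(q)=b$ and $q$ black, $P(\{q\})$ is normal in the subalgebras $P(\{q,a\})$ and $P(\{q,b\})$, but not in their join. By Propositions \ref{variety} and \ref{presentable}, the product $\V\times\PP_0$ has none of the three properties listed in Theorem \ref{thm:three}. Its category of internal groupoids, which is $\Grpd(\V)\times\Grpd(\PP_0)$, is nevertheless action representable.
\end{example}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, Locally presentable and accessible categories, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BB} F. Borceux and D. Bourn, Mal'cev, protomodular, homological and semi-abelian categories, Kluwer, 2004.

\bibitem{BJK} F. Borceux, G. Janelidze and G. M. Kelly, \emph{Internal object actions}, Comment. Math. Univ. Carolin. 46, 2005, 235--255.

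\bibitem{BJK2} F. Borceux, G. Janelidze and G. M. Kelly, \emph{On the representability of actions in a semi-abelian category}, Theory Appl. Categ. 14, 2005, 244--286.

\bibitem{BG} D. Bourn and M. Gran, \emph{Central extensions in semi-abelian categories}, J. Pure Appl. Algebra 175, 2002, 31--44.

\bibitem{CPP} A. Carboni, M. C. Pedicchio and N. Pirovano, \emph{Internal graphs and internal groupoids in Mal'cev categories}, CMS Conf. Proc. 13, 1992, 97--109.

\bibitem{CGV} A. S. Cigoli, J. R. A. Gray and T. Van der Linden, \emph{Algebraically coherent categories}, Theory Appl. Categ. 30, 2015, 1864--1905.

\bibitem{EG} N. Egner and M. Gran, \emph{Double groupoids and $2$-groupoids in regular Mal'tsev categories}, arXiv:2411.06210, 2024.

\bibitem{Gran} M. Gran, \emph{Internal categories in Mal'cev categories}, J. Pure Appl. Algebra 143, 1999, 221--229.

\bibitem{GG} M. Gran and J. R. A. Gray, \emph{Action representability of the category of internal groupoids}, Theory Appl. Categ. 37, 2021, 1--13; numbering as in arXiv:2009.09486.

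\bibitem{Gray14} J. R. A. Gray, \emph{Normalizers, centralizers and action representability in semi-abelian categories}, Appl. Categ. Structures 22, 2014, 981--1007.

\bibitem{Gray20} J. R. A. Gray, \emph{A note on images of cover relations}, arXiv:2011.06903, 2020.

\bibitem{Gray26} J. R. A. Gray, \emph{More on action representability and normalizers}, arXiv:2609.35122, 2026.

\bibitem{HMW} M. H\'ebert, R. N. McKenzie and G. E. Weaver, \emph{Two definability results in the equational context}, Proc. Amer. Math. Soc. 107, 1989, 47--53.

\bibitem{JMT} G. Janelidze, L. M\'arki and W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra 168, 2002, 367--386.

\bibitem{Jonsson} B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. 21, 1967, 110--121.

\bibitem{MP} M. Makkai and R. Par\'e, Accessible categories: the foundations of categorical model theory, Contemp. Math. 104, Amer. Math. Soc., 1989.

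\bibitem{Norrie} K. Norrie, \emph{Actions and automorphisms of crossed modules}, Bull. Soc. Math. France 118, 1990, 129--146.

\bibitem{Ramasu} P. Ramasu, \emph{A note on internal object action representability of 1-cat groups and crossed modules}, Theory Appl. Categ. 34, 2019, 1165--1178.

\end{thebibliography}

\end{document}
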